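\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\skal}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Generalized Wentzell boundary conditions of arbitrary sign and local holography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

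\begin{abstract}
We prove that the wave equation with generalized Wentzell boundary conditions is well-posed and causal on every globally hyperbolic space-time with time-like boundary, for either sign of the boundary kinetic term. For the quantized field on a static background, we identify the algebra of any open boundary region with that of an explicit bulk region. On the flat strip, we find the exact threshold for the time-slice axiom and decide when the holographic map can preserve compact supports. In three or more dimensions, arbitrarily small time-dependent perturbations can destroy holography.
\end{abstract}

\section{Introduction}

A field on a $(d+1)$-dimensional space-time $M$ with time-like boundary needs a boundary condition. One way to obtain it is to give the boundary a kinetic term of its own,
\begin{equation}
\label{eq:action}
 \mathcal{S} = - \frac12 \int_M \left( g^{\mu\nu} \del_\mu \phi \del_\nu \phi + V \phi^2 \right) - \frac12 \int_{\del M} c \left( h^{ab} \del_a \phi \del_b \phi + \tilde V \phi^2 \right),
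\end{equation}
with $h$ the induced metric and $V$, $\tilde V$, $c$ smooth functions. The Euler--Lagrange equations are
\begin{align}
\label{eq:bulk}
 - \Box_g \phi + V \phi & = 0 && \text{in } M, \\
\label{eq:bdy}
 - \nabla^a ( c \nabla_a \phi ) + c \tilde V \phi & = \del_\perp \phi && \text{in } \del M,
\end{align}
where $\del_\perp$ is the derivative along the inward unit normal. Equation \eqref{eq:bdy} is called a generalized Wentzell boundary condition.

Zahn \cite{Zahn} studied this system for constant $c > 0$ and $V = \tilde V = \mu^2$, with space being the flat half-space $\R^{d-1} \times [0,\infty)$ or the flat strip $\R^{d-1} \times [-S,S]$. He proved that the Cauchy problem is well-posed and causal \cite[Prop.~4]{Zahn}. For the quantized theory on the strip, he showed that every smeared bulk field equals the boundary field smeared with some Schwartz function \cite[Prop.~14]{Zahn}. Three questions remained. The first concerns $c < 0$, the sign that occurs in holographic renormalization \cite{Skenderis}. The energy is then indefinite, and \cite[Rem.~6]{Zahn} doubts that continuous dependence on the data and causality can be established. The second is whether the boundary field fulfills the time-slice axiom for thick enough slices. The third is whether compactly supported bulk test functions have compactly supported holographic images.

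The classical problem has also been treated on bounded domains \cite{Vitillaro}, on static space-times of bounded geometry \cite{DDF}, and for metrics $-\ud t^2 + g_t$ with compact spatial slices \cite{Marta}. These works use the positivity of the boundary kinetic term. On general globally hyperbolic space-times with time-like boundary, the results for the scalar field known to us concern Dirichlet or Robin conditions \cite{GinouxMurro, ContiniStrohmaier, CDJ}. For the heat equation, a boundary Laplacian is known to compensate for a coupling of the unfavorable sign \cite{VazquezVitillaro}.

We remove the restrictions on the geometry and on the sign, and answer the three questions:
\begin{itemize}
\item Our main result, Proposition~\ref{prop:WellPosed}, is that \eqref{eq:bulk}, \eqref{eq:bdy} is well-posed and causal on every globally hyperbolic space-time with time-like boundary, for every $c$ without zeros. No derivatives are lost, and nothing is assumed at infinity. If $c$ has zeros, uniqueness can fail.
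\item If $g$ and $V$ are static, the von Neumann algebra of any open boundary region equals that of an explicit bulk region (Proposition~\ref{prop:Holography}). In particular, compactly localized bulk observables are compactly localized boundary observables.
\item On the strip, in the vacuum representation, the field on one boundary component fulfills the time-slice axiom exactly for slices thicker than $4S$ (Proposition~\ref{prop:TimeSlice}). Compactly supported images of test functions always exist for $d = 1$. For $d \geq 2$, no non-zero field localized in the interior has one (Proposition~\ref{prop:Fields}).
\item For $d \geq 2$, the staticity assumption can be dropped neither for $g$ nor for $V$ (Propositions~\ref{prop:Metric} and~\ref{prop:Potential}).
\end{itemize}

The proof of the main result avoids the energy of \eqref{eq:action}. It uses the hidden regularity of the Dirichlet problem \cite{LLT}, \cite[Sect.~24.1]{Hormander}: the normal derivative of a wave is controlled by the tangential derivatives of its boundary value. Thus $\del_\perp \phi$ acts in \eqref{eq:bdy} like a first order term, whose sign is irrelevant. The holographic results rest on Tataru's unique continuation theorem \cite{Tataru}. The passage from unique continuation to inclusions of algebras is taken from work on the time-like tube theorem \cite{Strohmaier} and on Anti de Sitter space (AdS) \cite{DybalskiWrochna}; see also \cite{StrohmaierWitten, LeutheusserLiu}.

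Section~\ref{sec:Wave} treats the classical problem and Section~\ref{sec:Quantization} the quantum theory. The counterexamples are constructed in Section~\ref{sec:Failure}.

\subsection*{Notation and conventions}

The signature is $(-,+,\dots,+)$, and $d \geq 1$. The space-time $(M,g)$ is connected and globally hyperbolic with time-like boundary, in the sense of \cite{AFS}. Causal curves may run in the boundary. By \cite[Thm.~1.1]{AFS}, we may write
\[
 M = \R \times \Sigma, \qquad g = - N^2 \ud t^2 + g_t,
\]
where the level sets of $t$ are Cauchy surfaces. As in the case without boundary, for compact $K$ the sets $J^\pm(K)$ are closed and meet each slab $\{ t_0 \leq t \leq t_1 \}$ in a compact set. Unless stated otherwise, functions are real and smooth up to the boundary, and compact supports may meet the boundary. We write $\phi_\del$ for the restriction of $\phi$ to $\del M$, $A^\del$ for $A \cap \del M$, and $\nu$ for the inward unit normal. On the half-space and the strip, $z$ is the transversal coordinate, and $\del_\pm$ refers to the component $z = \pm S$.

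\section{The wave equation}
\label{sec:Wave}

We consider the more general operator
\begin{equation}
\label{eq:L}
 L \phi = \left( P \phi, \ Q \phi_\del - \kappa \del_\perp \phi \right) \in C^\infty(M) \times C^\infty(\del M).
\end{equation}
Here $P + \Box_g$ and $Q + \Box_h$ are arbitrary differential operators of order at most one on $M$ and $\del M$. The function $\kappa \in C^\infty(\del M)$, which replaces $c^{-1}$, is arbitrary too. In this section, $h$ may be any Lorentzian metric on $\del M$ whose causal vectors are causal for $g$.

Fix a compact set $K \subset M$ and define, for $s \geq 0$,
\[
 \Omega = J^-(K) \cap \{ t \geq 0 \}, \qquad \Omega_s = \Omega \cap \{ t \leq s \}, \qquad \omega_s = \Omega \cap \{ t = s \}.
\]
We integrate with the metric volume, divided by $\ud t$ on time slices. The set $\Omega$ need not be smooth, so we first justify the usual flux inequality.

\begin{lemma}
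\label{lemma:Flux}
Let the vector field $X$ be everywhere future directed causal or zero. Then
\[
 \int_{\omega_s} \ud t(X) \leq \int_{\omega_0} \ud t(X) + \int_{\Omega_s} \dv X + \int_{\Omega_s^\del} g(X, \nu).
\]
The same holds on $(\del M, h)$ for the sets $\omega_s^\del$, $\Omega_s^\del$, without the last term.
\end{lemma}

\begin{proof}
As $\del_t$ is time-like, the closed set $J^-(K) \cup \{ t \leq 0 \}$ has the form $\{ t \leq \tau(x) \}$, with $\tau \geq 0$ bounded and compactly supported. Past directed causal curves cannot leave this set. Applied to steep straight segments in a chart, this shows that $\tau$ is Lipschitz. Applied to time-like curves starting on the graph of $\tau$, it shows that $(\ud t - \ud \tau)(X) \geq 0$ on the graph, wherever $\tau$ is differentiable.

Now use the divergence theorem between $\{ t = 0 \}$ and the graph of $\tau_s = \min(\tau, s)$. The flux density through the graph is $(\ud t - \ud \tau_s)(X)$, and $\ud \tau_s = 0$ almost everywhere on $\{ \tau \geq s \}$ and on $\{ \tau = 0 \}$. The first set yields the integral over $\omega_s$. The contribution of the second cancels against the bottom, and that of $\{ 0 < \tau < s \}$ is non-negative. On $\del M$, one argues in the same way with $\tau|_{\del \Sigma}$, since $h$-causal curves are $g$-causal.
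\end{proof}

Let $|u|_k$ be a pointwise norm of all derivatives of $u$ of order at most $k$, including time derivatives, with $|u|_{-1} = 0$. For functions on $\del M$, such as $\phi_\del$ and $\del_\perp \phi$, only derivatives along $\del M$ are meant. We set $\norm{u}_{k,A}^2 = \int_A |u|_k^2$. Constants $C$ may depend on $k$, $K$, and the coefficients, but not on $s$ or on the functions being estimated.

\begin{lemma}
\label{lemma:Estimates}
For all $k \geq 0$, $\phi \in C^\infty(M)$, and $\psi \in C^\infty(\del M)$,
\begin{align}
\label{eq:Hidden}
 \norm{\phi}^2_{k+1, \omega_s} + \norm{\del_\perp \phi}^2_{k, \Omega_s^\del} & \leq C \left( \norm{\phi}^2_{k+1, \omega_0} + \norm{P \phi}^2_{k, \Omega_s} + \norm{\phi_\del}^2_{k+1, \Omega_s^\del} \right), \\
\label{eq:BdyEstimate}
 \norm{\psi}^2_{k+1, \omega_s^\del} & \leq C \left( \norm{\psi}^2_{k+1, \omega_0^\del} + \norm{Q \psi}^2_{k, \Omega_s^\del} \right).
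\end{align}
\end{lemma}

\begin{proof}
Let $e_0 = N^{-1} \del_t$. Choose a future directed time-like vector field $\xi$ which is tilted into the bulk, $\xi = e_0 + \frac12 \nu$ on $\del M$. For $u \in C^\infty(M)$, set
\[
 T_{\alpha\beta} = \del_\alpha u \del_\beta u - \tfrac12 g_{\alpha\beta} \left( \del_\lambda u \del^\lambda u + u^2 \right), \qquad X^\alpha = - T^\alpha{}_\beta \xi^\beta.
\]
By the dominant energy condition, Lemma~\ref{lemma:Flux} applies to $X$. On $\Omega$, the density $\ud t(X)$ is comparable to $|u|_1^2$, and $|\dv X| \leq C ( |u|_1^2 + |Pu|^2 )$. On $\Omega^\del$, with the tangential index $a$ raised by the induced metric,
\[
 g(X, \nu) = - \tfrac14 (\del_\perp u)^2 - e_0(u) \del_\perp u + \tfrac14 \left( \del_a u \del^a u + u^2 \right) \leq - \tfrac18 (\del_\perp u)^2 + C |u_\del|_1^2.
\]
Hence,
\begin{equation}
\label{eq:Basic}
 \norm{u}^2_{1, \omega_s} + \norm{\del_\perp u}^2_{0, \Omega_s^\del} \leq C \left( \norm{u}^2_{1, \omega_0} + \norm{P u}^2_{0, \Omega_s} + \norm{u}^2_{1, \Omega_s} + \norm{u_\del}^2_{1, \Omega_s^\del} \right).
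\end{equation}

Choose finitely many vector fields $Z_i$ tangent to $\del M$ as follows. Near each interior point of $\Omega$, they include the coordinate vector fields of some chart. Near each point of $\Omega^\del$, they include the tangential coordinate vector fields of a Gaussian normal chart. In such a chart, with normal coordinate $z$, the operator $P + \del_z^2$ contains at most one $z$ derivative. By induction on the number of $z$ derivatives, we obtain, on $\Omega$ and $\Omega^\del$ respectively,
\[
 |\phi|_{k+1} \leq C \sum_{|\alpha| \leq k} |Z^\alpha \phi|_1 + C |P \phi|_{k-1}, \qquad |\del_\perp \phi|_k \leq C \sum_{|\alpha| \leq k} |\del_\perp Z^\alpha \phi|,
\]
where $Z^\alpha$ runs over the products of at most $k$ of the $Z_i$. Integration along $\del_t$ gives
\[
 \norm{P \phi}^2_{k-1, \omega_s} \leq C \left( \norm{\phi}^2_{k+1, \omega_0} + \norm{P \phi}^2_{k, \Omega_s} \right).
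\]
Moreover, $|P Z^\alpha \phi| \leq C ( |P \phi|_k + |\phi|_{k+1} )$ and $|(Z^\alpha \phi)_\del|_1 \leq C |\phi_\del|_{k+1}$. Summing \eqref{eq:Basic} over $u = Z^\alpha \phi$ thus yields \eqref{eq:Hidden} with the additional term $C \int_0^s \norm{\phi}^2_{k+1, \omega_{s'}} \ud s'$ on the right. Gronwall's lemma removes it. The same steps on $(\del M, h)$, where there are no boundary terms and no normal derivatives, give \eqref{eq:BdyEstimate}.
\end{proof}

No boundary condition has been used so far. The two estimates combine to an estimate for the positive quantity
\[
 \cE_k(s) = \norm{\phi}^2_{k+1, \omega_s} + \norm{\phi_\del}^2_{k+1, \omega_s^\del}.
\]

\begin{proposition}
\label{prop:Energy}
Let $\phi \in C^\infty(M)$ and $L \phi = (f, j)$. Then, for all $k \geq 0$,
\begin{equation}
\label{eq:Energy}
 \cE_k(s) + \norm{\del_\perp \phi}^2_{k, \Omega_s^\del} \leq C \left( \cE_k(0) + \norm{f}^2_{k, \Omega_s} + \norm{j}^2_{k, \Omega_s^\del} \right).
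\end{equation}
\end{proposition}

\begin{proof}
Denote the bracket on the right by $R(s)$; it is non-decreasing. We insert $Q \phi_\del = j + \kappa \del_\perp \phi$ into \eqref{eq:BdyEstimate} and bound $\del_\perp \phi$ by \eqref{eq:Hidden}:
\[
 \norm{\phi_\del}^2_{k+1, \omega_s^\del} \leq C R(s) + C \int_0^s \norm{\phi_\del}^2_{k+1, \omega_{s'}^\del} \ud s'.
\]
By Gronwall's lemma, the left side and $\norm{\phi_\del}^2_{k+1, \Omega_s^\del}$ are bounded by $C R(s)$. Using \eqref{eq:Hidden} once more gives the claim.
\end{proof}

Cauchy data $(\phi_0, \phi_1) = (\phi, \del_t \phi)|_{t=0}$ and the equation $P \phi = f$ determine the Taylor series of $\phi$ at $t = 0$. We call the data and sources \emph{compatible} if this series also solves $Q \phi_\del - \kappa \del_\perp \phi = j$ to all orders. This is clearly necessary for a smooth solution to exist.

\begin{proposition}
\label{prop:WellPosed}
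Let $M$ be any globally hyperbolic space-time with time-like boundary and $L$ as in \eqref{eq:L}. For all compatible $(\phi_0, \phi_1) \in C^\infty(\Sigma)^2$ and $(f,j) \in C^\infty(M) \times C^\infty(\del M)$, there is a unique $\phi \in C^\infty(M)$ with these Cauchy data and $L \phi = (f,j)$. It obeys \eqref{eq:Energy} and depends continuously on data and sources in the $C^\infty$ topologies. For $t(p) > 0$, the value $\phi(p)$ only depends on the data and sources in $J^-(p) \cap \{ t \geq 0 \}$, and analogously for $t(p) < 0$.
\end{proposition}

\begin{proof}
Uniqueness and continuity follow from Proposition~\ref{prop:Energy}, its time reverse, and Sobolev embedding. For causality, take $K = \{ p \}$ and $k = 0$. If data and sources vanish in $\Omega$, then $\phi$ vanishes in the interior of $\Omega$, whose closure contains $p$.

For existence, use Borel's lemma to subtract a function with the Taylor series described above. By compatibility, the remaining sources vanish to infinite order at $t = 0$, so future and past can be treated separately. It thus suffices to solve $L \phi = (f,j)$ in the class $C_+^\infty$ of smooth functions vanishing for $t \leq 0$.

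In this class, the Dirichlet problem $P \phi = f$, $\phi_\del = \psi$ has a unique solution $\phi = D(f, \psi)$. For compact $\Sigma$, this is \cite[Thm.~24.1.1]{Hormander}. In general, given $K$, choose a compact domain $\Sigma' \subset \Sigma$ with smooth boundary which contains a relative neighborhood of the projection of $\Omega$. Cut off $\psi$ inside this neighborhood and solve on $\R \times \Sigma'$. By \eqref{eq:Hidden}, the result is independent of these choices on $\Omega$, so the solutions fit together as $K$ exhausts $M$. Similarly, $Q$ is bijective on $C_+^\infty(\del M)$, by the standard existence theorem \cite[Thm.~3.2.11]{BGP} and \eqref{eq:BdyEstimate}. Here we use that the level sets of $t$ are Cauchy surfaces of $(\del M, h)$.

It remains to find $\psi \in C_+^\infty(\del M)$ with $\psi = \psi_0 + A \psi$, where
\[
 \psi_0 = Q^{-1} \left( j + \kappa \del_\perp D(f, 0) \right), \qquad A \psi = Q^{-1} \left( \kappa \del_\perp D(0, \psi) \right),
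\]
for then $\phi = D(f, \psi)$ is the solution. By Lemma~\ref{lemma:Estimates},
\[
 \norm{A \psi}^2_{k+1, \Omega_s^\del} \leq C \int_0^s \norm{\del_\perp D(0,\psi)}^2_{k, \Omega_{s'}^\del} \ud s' \leq C' \int_0^s \norm{\psi}^2_{k+1, \Omega_{s'}^\del} \ud s'.
\]
As $k$, $s$, and $K$ vary, these seminorms define the topology of $C_+^\infty(\del M)$. So $A$ is continuous, and
\[
 \norm{A^n \psi_0}^2_{k+1, \Omega_s^\del} \leq \frac{(C's)^n}{n!} \norm{\psi_0}^2_{k+1, \Omega_s^\del}.
\]
Hence $\psi = \sum_{n \geq 0} A^n \psi_0$ converges in $C_+^\infty(\del M)$ and has the required property.
\end{proof}

\begin{remark}
Negative $c$ can cause an instability. On the half-space, with constant $c < 0$ and $V = \tilde V = \mu^2$, there are surface modes $e^{z/c} e^{i (k x - \omega t)}$ with $\omega^2 = k^2 + \mu^2 - c^{-2}$. Some of them grow if $\mu |c| < 1$, but at a rate bounded by $|c|^{-1}$ uniformly in $k$, in agreement with \eqref{eq:Energy}.
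\end{remark}

\begin{remark}
The assumption that $c$ has no zeros cannot be omitted. On the half-space, take $V = \tilde V = 0$ and $c = - t^2$. For $\phi = U(t - z)$, equation \eqref{eq:bdy} reads $(t^2 U')' = U'$. It is solved by $U(t) = e^{-1/t}$ for $t > 0$ and $U(t) = 0$ for $t \leq 0$. This gives a smooth non-zero solution with vanishing Cauchy data.
\end{remark}

\section{Quantization}
\label{sec:Quantization}

We return to the action \eqref{eq:action}, with $c$ nowhere zero. Thus $h$ is the induced metric, $P = - \Box_g + V$, $Q = - c^{-1} \nabla^a c \nabla_a + \tilde V$, and $\kappa = c^{-1}$. Test functions $F = (f,j) \in \D = C_c^\infty(M) \oplus C_c^\infty(\del M)$ are paired with fields by
\[
 \skal{F}{\phi} = \int_M f \phi + \int_{\del M} c j \phi.
\]
By Green's formula, $\skal{L \phi}{\psi} = \skal{L \psi}{\phi}$ if $\supp \phi \cap \supp \psi$ is compact.

Proposition~\ref{prop:WellPosed} provides continuous operators $E^\pm: \D \to C^\infty(M)$ with $L E^\pm F = F$ and $\supp E^\pm F \subset J^\pm(\supp F)$. Green's formula gives $\skal{G}{E^+ F} = \skal{F}{E^- G}$, so $E = E^- - E^+$ is antisymmetric. It has the familiar properties:
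\begin{itemize}
\item[(i)] $EF = 0$ if and only if $F \in L C_c^\infty(M)$. Indeed, if $E^+ F = E^- F$, this function has compact support. Conversely, $E^\pm L v = v$ by uniqueness.
\item[(ii)] Every solution of $Lu = 0$ with compactly supported Cauchy data is of the form $EF$, with $\supp F \subset \supp u \cap \{ |t| \leq \eps \}$ for any given $\eps > 0$. Take $F = - L(\chi u)$, where $\chi(t)$ rises from $0$ to $1$ in $[-\eps, \eps]$.
\end{itemize}

A \emph{representation} is a family of unitaries $W(F) = e^{i \phi(F)}$ with
\[
 W(F) W(G) = e^{- \frac{i}{2} \skal{F}{EG}} W(F+G), \qquad W(Lv) = 1 \quad \forall v \in C_c^\infty(M).
\]
We always assume that $F \mapsto W(F)$ is strongly continuous on $\D$. The vacuum representation of \cite{Zahn}, for $c, \mu > 0$, is an example. Representations also exist in general. Namely, $\skal{F}{EG}$ is the symplectic form of the Cauchy data of $EF$ and $EG$. It is therefore bounded by $\norm{F} \norm{G}$, where $\norm{F}$ is the $L^2$ norm of the data of $EF$ over $\Sigma$ and $\del \Sigma$, with weights $N^{-1}$ and $|c| N^{-1}$. As this seminorm is continuous, the quasi-free state $W(F) \mapsto e^{- \norm{F}^2/4}$ has a continuous GNS representation.

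For open $U \subset M$, let $\cR(U)$ be the von Neumann algebra generated by the $W(F)$ with $\supp F \subset U$. For open $O \subset \del M$, let $\cR_\del(O)$ be the one generated by the boundary field, i.e., by the $W(0,j)$ with $\supp j \subset O$. The Weyl relations imply:
\begin{itemize}
\item[(iii)] $W(F)$ commutes with $\cR(U)$, respectively $\cR_\del(O)$, if and only if $EF$ vanishes on $U$, respectively $O$.
\end{itemize}

\begin{lemma}
\label{lemma:Interior}
For every open $U \subset M$, we have $\cR(U) = \cR(U \setminus \del M)$.
\end{lemma}

\begin{proof}
Let $F = (f,j)$ be supported in $U$. Require that $v_\del = 0$, $\del_\perp v = - c j$, and $P v = f$ to infinite order at $\del M$. As $\del M$ is non-characteristic, this determines the normal Taylor series of $v$, with coefficients supported in $(\supp F)^\del$. Borel's lemma gives such a $v \in C_c^\infty(U)$. Then $F - Lv = (f', 0)$ with $f'$ vanishing to infinite order at $\del M$, and such an $f'$ is a limit of test functions supported in $U \setminus \del M$.
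\end{proof}

For the rest of this section, we assume that $N$, $g_t$, and $V$ are independent of $t$. The boundary coefficients $c$ and $\tilde V$ may still depend on time. In terms of the optical metric $\gamma = N^{-2} g_0$, we have $N^2 P = \del_t^2 - \Delta_\gamma + B$, with $B$ a time-independent first order operator. For such operators with smooth coefficients, Tataru's theorem states that a smooth solution which vanishes on one side of a non-characteristic hypersurface near a point vanishes in a neighborhood of that point \cite{Tataru}, cf.\ \cite{LaurentLeautaud}. We need its well-known global form, for distributions and without completeness assumptions, and include a proof.

\begin{lemma}
\label{lemma:UCP}
Let $(X, \gamma)$ be a connected Riemannian manifold without boundary. Let the distribution $u$ solve $(\del_t^2 - \Delta_\gamma + B) u = 0$ on $(-T,T) \times X$ and vanish on $(-T,T) \times X_0$, with $X_0$ a neighborhood of $x_0$. Then $u$ vanishes on $\{ |t| + \dist(x, x_0) < T \}$.
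\end{lemma}

\begin{proof}
Convolution in $t$ with a test function gives a solution on a slightly shorter interval. It is smooth, since its wave front set is characteristic and annihilates $\del_t$. So we may assume $u$ to be smooth.

Suppose $(t_1, x_1) \in \supp u$, with $x_1$ joined to $x_0$ by a path shorter than $T - |t_1|$. Choose a complete metric $\gamma' \geq \gamma$ that equals $\gamma$ near this path, and let $\rho$ be the $\gamma'$-distance from $x_0$. For small $\eps > 0$, the proper function $\Phi = (t^2 + \eps^2)^{1/2} + \rho(x)$ is smaller than $T$ at $(t_1, x_1)$. It therefore attains its minimum over $\supp u$ at some $(t_2, x_2)$, where $x_2 \neq x_0$.

Take $y \neq x_2$ close to $x_2$ on a minimizing $\gamma'$-geodesic from $x_0$ to $x_2$. The function $\tilde \rho = \rho(y) + \dist_{\gamma'}(y, \cdot)$ is smooth near $x_2$, with $\tilde \rho \geq \rho$ and equality at $x_2$. Define $\tilde \Phi$ like $\Phi$, with $\tilde \rho$ in place of $\rho$. Then $u$ vanishes where $\tilde \Phi < \tilde \Phi(t_2, x_2)$. Since $|\del_t \tilde \Phi| < 1 \leq |\ud \tilde \rho|_\gamma$, the level set is non-characteristic. Tataru's theorem now contradicts $(t_2, x_2) \in \supp u$.
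\end{proof}

Let $\dist$ be the path distance of $(\Sigma, \gamma)$. To an open set $O \subset \del M$ we associate
\[
 \hat O = \left\{ (t,x) \in M \mid [t - \dist(x,y), t + \dist(x,y)] \times \{ y \} \subset O \text{ for some } y \in \del \Sigma \right\}.
\]
This is an open set containing $O$. It consists of the events from which a static observer can receive a radar echo without leaving $O$.

\begin{proposition}
\label{prop:Holography}
Let $g$ and $V$ be static. In every representation, and for every open $O \subset \del M$,
\[
 \cR_\del(O) = \cR(\hat O) = \cR(\hat O \setminus \del M).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:Interior} and continuity, it suffices to show that each $(f,0)$ supported in $\hat O \setminus \del M$ lies in the closure of
\[
 L C_c^\infty(M) + \{ (0,j) \mid \supp j \subset O \}.
\]
Let $\ell$ be a continuous linear functional on $\D$ annihilating this subspace. By the Hahn--Banach theorem, we only have to show that $\ell$ vanishes near each $(t_1, x_1) \in \hat O \setminus \del M$. We may shift $t$ so that $t_1 = 0$.

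There are $y \in \del \Sigma$, $T > \dist(x_1, y)$, and a small coordinate ball $\Gamma \subset \del \Sigma$ around $y$ with $(-T,T) \times \Gamma \subset O$. Attach an exterior collar along $\Gamma$ to $(\Sigma \setminus \del \Sigma) \cup \Gamma$. This gives a manifold $X$ without boundary, to which we extend $N$, $g_0$, and $V$. Define a distribution on $(-T,T) \times X$ by
\[
 u(\varphi) = \ell(\varphi|_M, 0).
\]
The boundary component of $L(\varphi|_M)$ is supported in $O$, so $u(P \varphi) = \ell(L(\varphi|_M)) = 0$. Thus $Pu = 0$ on all of $(-T,T) \times X$, and $u$ vanishes on the exterior collar. Pushing an almost minimizing path from $y$ to $x_1$ off the boundary, we find a point $x_0$ in the collar with $\dist_X(x_0, x_1) < T$. By Lemma~\ref{lemma:UCP}, $u$ vanishes near $(0, x_1)$.
\end{proof}

Every compact subset of $M$ lies in $\hat O$ for some relatively compact $O$. On the half-space, the boundary double cone of radius $T$ corresponds to the bulk half double cone of the same radius. At the level of von Neumann algebras, compact localization is therefore preserved just as on AdS \cite{Rehren}, although the explicit map of \cite{Zahn} is delocalizing.

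We turn to the time-slice axiom. For non-empty open $\Gamma \subset \del \Sigma$, set
\[
 O_T = (-T,T) \times \Gamma, \qquad T_* = \sup_{x \in \Sigma} \dist(x, \Gamma),
\]
so that $\hat O_T = \{ |t| + \dist(x, \Gamma) < T \}$.

\begin{proposition}
\label{prop:TimeSlice}
The equality $\cR_\del(O_T) = \cR(M)$ holds if $T > T_*$ or $T = \infty$, and it fails if $T < T_*$. For the strip with $\Gamma = \del_+ \Sigma$, in the vacuum representation of \cite{Zahn}, it holds if and only if $2T > 4S$.
\end{proposition}

\begin{proof}
If $T > T_*$ or $T = \infty$, then $\hat O_T$ is a neighborhood of $\{ t = 0 \}$. By (i) and (ii), each $W(G)$ equals some $W(F)$ with $\supp F \subset \hat O_T$, and Proposition~\ref{prop:Holography} applies. If $T < T_*$, take non-zero Cauchy data compactly supported in $\{ \dist(\cdot, \Gamma) > T \} \setminus \del \Sigma$. By causality, the corresponding solution $EF$ vanishes on $O_T$. By (iii), $W(F)$ commutes with $\cR_\del(O_T)$, but not with $\cR(M)$.

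For the strip, $T_* = 2S$, and only $T = 2S$ remains. Let $0 \neq b \in C_c^\infty(\del_- \Sigma)$. The time-zero boundary field $\phi_0(0,b)$ exists as a field operator on Fock space \cite[Sect.~3]{Zahn}, and
\[
 [\phi_0(0,b), \phi(G)] = i c \int_{\del_- \Sigma} b \, (EG)|_{t=0}.
\]
By causality, this vanishes for $G = (0,j)$ with $\supp j \subset O_{2S}$. It does not vanish if $EG$ has the $z$-independent Cauchy data $(b, 0)$, which are compatible. So $e^{i \phi_0(0,b)}$ commutes with $\cR_\del(O_{2S})$, but not with $\cR(M)$.
\end{proof}

If both components are used, then $T_* = S$, so all slices thicker than $2S$ suffice. This matches the lower bound obtained from causality in \cite{Zahn}.

Proposition~\ref{prop:Holography} involves limits of boundary fields. One may ask for an exact equality $\phi(F) = \phi(0,j)$ instead, i.e., for $EF = E(0,j)$.

\begin{proposition}
\label{prop:Fields}
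Consider the strip with $V = \mu^2$ and $\Gamma = \del_+ \Sigma$, and let $F \in \D$.
\begin{itemize}
\item[(a)] If $d = 1$ and $\supp F \subset \hat O_T$, there is $j \in C_c^\infty(O_T)$ with $EF = E(0,j)$.
\item[(b)] If $d \geq 2$, $F$ vanishes near $\del_+ M$, and $EF = E(0,j)$ with $j \in C_c^\infty(\del_+ M)$, then $j = 0$ and $EF = 0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $F = (f, j')$. For $d = 1$, the operator $P$ is also hyperbolic in the $z$ direction. Solve $Pv = f$ with data $v = 0$, $\del_\perp v = - c j'$ at $z = -S$. The support of $v$ lies in the union of the cones $\{ |t - t'| \leq z - z' \}$ with $(t', z') \in \supp F$, which is a compact subset of $\hat O_T$. Hence $F - Lv = (0,j)$ with $\supp j \subset O_T$.

(b) By (i), $F - (0,j) = Lv$ with $v$ compactly supported. For small $\eps$, we have $Pv = 0$ on $\R \times X$, where $X = \R^{d-1} \times (S - \eps, S)$. As $d \geq 2$, there is an open subset of $X$ on which $v$ vanishes for all times. By Lemma~\ref{lemma:UCP}, $v$ vanishes on $\R \times X$, and thus $j = 0$.
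\end{proof}

\begin{remark}
For $d = 1$, \cite[Prop.~13]{Zahn} states that a test function $j$ on $\del_+ M$ which excites a single mode needs an interval of length at least $\frac{8}{\pi} S$. The exact condition is that the length exceeds $4S$. It is sufficient by (ii) and (a). Conversely, if $\supp j \subset [-2S, 2S]$, both $E^\pm(0,j)$ vanish to infinite order at $(t,z) = (0,-S)$. A non-zero mode is real analytic and cannot do so.
\end{remark}

\section{Failure of holography on time-dependent backgrounds}
\label{sec:Failure}

In view of Proposition~\ref{prop:WellPosed}, one would like to remove staticity from Proposition~\ref{prop:Holography}, at least in the absence of horizons. We show that this is impossible for $d \geq 2$. The counterexamples to unique continuation of Alinhac and Baouendi \cite{AlinhacBaouendi} do not suffice for this, as their potentials are complex. Both constructions below follow the classical scheme of passing from one mode to the next in infinitely many thin layers \cite{Plis, Miller, AlinhacBaouendi}. They involve only $t$, $z$, and one tangential coordinate $x$.

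\begin{proposition}
\label{prop:Metric}
Let $d \geq 2$, $\Sigma = (\R / 2 \pi \Z)^{d-1} \times [-S,S]$, and $V = 0$. There are smooth metrics $g$ on $\R \times \Sigma$, equal to the flat metric $\eta$ for $|z| \geq S/2$ and arbitrarily close to it in any given uniform $C^k$ norm, such that $\Box_g u = 0$ has a smooth real solution $u \neq 0$ supported in $\{ |z| \leq S/2 \}$. For these, $\cR_\del(\del M) \neq \cR(M)$ in every representation.
\end{proposition}

\begin{proof}
For $|z| < S/2$, let $r = \tan(\pi z / S)$. Primes denote $z$ derivatives, and $\dv$ the flat divergence. For a large integer $\lambda$ and $n \in \Z$, set
\begin{align*}
 k_n & = \lambda^2 2^{|n|}, & w_n & = \exp \left( - \lambda (1 + r^2) (1 + (r-n)^2) \right), \\
 \theta_n & = k_n (t + (-1)^n x), & e_n & = \tfrac{1}{2 k_n} \left( \del_t + (-1)^n \del_x \right).
\end{align*}
Then $e_n \theta_n = 1$ and $e_n \theta_{n \pm 1} = 0$. Choose $\chi \in C_c^\infty((-\frac34, \frac34))$ equal to $1$ on $[-\frac23, \frac23]$, and $\tilde \chi \in C_c^\infty((-1,1))$ equal to $1$ on $\supp \chi$. Define
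\[
 u = \sum_n v_n \cos \theta_n, \qquad v_n = \chi(r-n) w_n, \qquad b_1 = \sum_n \tilde \chi(r-n) \frac{w_n''}{w_n} e_n \otimes e_n.
\]
The $\ud \theta_n$ are null, and $e_n u = - v_n \sin \theta_n$ for $|r - n| < 1$. Therefore
\[
 \dv \left( (\eta^{-1} + b_1) \ud u \right) = \sum_m \rho_m \cos \theta_m, \qquad \rho_m = v_m'' - \chi(r-m) w_m''.
\]
The function $\rho_m$ is supported in the two layers $\frac23 \leq \pm (r - m) \leq \frac34$. On such a layer, put $n = m \pm 1$. There $|r - n| \leq \frac13$, so that
\begin{equation}
\label{eq:Ratio}
 u = w_n ( \cos \theta_n + s \cos \theta_m ), \qquad s = \frac{v_m}{w_n}, \qquad \frac{w_m}{w_n} \leq e^{- \lambda (1 + r^2)/3}.
\end{equation}
Adapting a device from the elliptic case \cite{Miller, KLP}, we consider the symmetric tensor
\[
 \beta = ( \cos \theta_n \cos \theta_m - 2 s \sin^2 \theta_m ) e_n \otimes e_n + 2 \sin \theta_n \sin \theta_m ( e_n \otimes e_m + e_m \otimes e_n ).
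\]
It satisfies
\[
 \beta \, \ud u = - w_n \left( \sin \theta_n \cos \theta_n \cos \theta_m \, e_n + 2 \sin^2 \theta_n \sin \theta_m \, e_m \right),
\]
and hence $\dv (\beta \, \ud u) = - w_n \cos \theta_m$. Let $b_2 = (\rho_m / w_n) \beta$ on each layer and $b_2 = 0$ elsewhere. Since $\rho_m / w_n$ only depends on $z$, the tensor $a = \eta^{-1} + b_1 + b_2$ fulfills $\dv(a \, \ud u) = 0$.

Now $\del_z = \frac{\pi}{S} (1 + r^2) \del_r$, and $w_n''/w_n$ is a polynomial in $r$, $n$, $\lambda$, of degree two in $\lambda$. So each derivative of $b_1$ is bounded by $C \lambda^{-2} (1 + |r|)^C 4^{-|r|}$. By \eqref{eq:Ratio} and the form of $w_n$, each derivative of $b_2$ or $u$ is bounded by $C (\lambda 2^{|r|})^C e^{- \lambda (1 + r^2)/3}$. Thus $b_1$, $b_2$, $u$ extend smoothly by zero to $|z| \geq S/2$, and $a \to \eta^{-1}$ uniformly with all derivatives as $\lambda \to \infty$.

Finally, put $g^{\mu\nu} = |\det a|^{-1/(d-1)} a^{\mu\nu}$. Then $\sqrt{|\det g|} \, g^{\mu\nu} = a^{\mu\nu}$, so $\Box_g u = 0$. For large $\lambda$, the metric is uniformly close to $\eta$ and hence globally hyperbolic. As $u$ vanishes near $\del M$ and $\Sigma$ is compact, (ii) and (iii) give the last claim.
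\end{proof}

The local statement of Proposition~\ref{prop:Holography} can fail even for the flat metric. Whether the example of \cite{AlinhacBaouendi} can be realized with a smooth real potential was asked in \cite{Lerner}. The following proof constructs such an example on any bounded region.

\begin{proposition}
\label{prop:Potential}
Consider the flat half-space with $d \geq 2$, and a bounded open set $O \subset \del M$. There is $V_1 \in C_c^\infty(M)$, arbitrarily small in any given $C^k$ norm, with the following property. For $V = \mu^2 + V_1$, in every representation, $\cR_\del(O)$ does not contain $\cR(U)$ for any open $U$ that meets $O$.
\end{proposition}

\begin{proof}
We work in the region $|t|, |x| \leq R$, with $R$ large and fixed, and write $(\ud w)^2$ for $\del_\lambda w \del^\lambda w$. Let $k_n = n^2 8^n$ and $\sigma_n = 1 - i 2^{-n} (t+x)$. The Gaussian beams
\[
 U_n = \sigma_n^{-\frac12} \exp \left( i k_n (t-x) + \frac{i \mu^2 (t+x)}{4 k_n} - n^2 - \frac{n^2 (2^n z - 1)^2}{\sigma_n} \right)
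\]
are exact solutions of $(\Box - \mu^2) U_n = 0$. Write $U_n = e^{p_n + i \Theta_n}$ with real $p_n$, $\Theta_n$. Then $p_n = - n^2 (1 + (2^n z - 1)^2) + o(1)$ as $n \to \infty$, uniformly for $0 \leq 2^n z \leq 2$. Since $p_n$ only depends on $t + x$ and $z$, the real part of the equation gives
\begin{equation}
\label{eq:Phase}
 (\ud \Theta_n)^2 = (\del_z p_n)^2 + \del_z^2 p_n - \mu^2 \geq 1 \qquad \text{for } |2^n z - 1| \geq 0.1 \text{ and large } n.
\end{equation}
Choose $\chi \in C_c^\infty((0.55, 1.6))$ equal to $1$ near $[0.6, 1.5]$. For a large $n_0$, set
\[
 u_0 = \sum_{n \geq n_0} \chi_n \re U_n, \qquad \chi_n = \chi(2^n z),
\]
except that $\chi_{n_0} = 1$ for $z \geq 2^{-n_0}$.

For $z > 0$, the function $u_0$ solves the free equation except in the layers $2^m z \in [0.55, 0.6]$, $m \geq n_0$, and $2^m z \in [1.5, 1.6]$, $m > n_0$. Put $n = m+1$ in the first case and $n = m-1$ in the second. In the layer, only the terms $m$ and $n$ are present, and we have $\chi_n = 1$, $0.1 \leq |2^n z - 1| \leq 0.25$, and $|2^m z - 1| \geq 0.4$. Hence $p_m - p_n \leq - n^2/20$, provided $n_0$ is large.

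Call a family of functions on the layers \emph{moderate} if each derivative is $O(C^n)$, and \emph{negligible} if each derivative is $O(C^n e^{-n^2/20})$, with $C$ depending on the derivative. The operator $\tilde P = e^{-p_n} (\Box - \mu^2) e^{p_n}$ has moderate coefficients and annihilates $\cos \Theta_n$. For $w = e^{-p_n} u_0$, the difference $w - \cos \Theta_n$ is negligible. So is $\rho = \tilde P w$, which moreover vanishes near the two faces of the layer. The function
\[
 H = (\ud w)^2 + w^2 (\ud \Theta_n)^2
\]
differs negligibly from $(\ud \Theta_n)^2$, so $H \geq \frac12$ by \eqref{eq:Phase}. Thus $a = - \rho / (2H)$ is negligible. By the Leibniz rule,
\[
 \tilde P (w + a w^2) = \rho + 2 a (\ud w)^2 + w \beta_0 = w \left( \beta_0 - 2 a w (\ud \Theta_n)^2 \right) = w \beta,
\]
where $\beta_0$ and $\beta$ are linear in $a$ and its derivatives, with moderate coefficients. The error is now divisible by $w$. In each layer we set
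\[
 u = e^{p_n} (w + a w^2), \qquad V_0 = \frac{\beta}{1 + a w},
\]
and elsewhere $u = u_0$, $V_0 = 0$. Then $(- \Box + \mu^2 + V_0) u = 0$, and $V_0$ is negligible. Each derivative of $u$ is $O(C^n e^{-n^2})$ for $z$ of order $2^{-n}$. So $u$ and $V_0$ are smooth and vanish to infinite order at $z = 0$. In particular, $u$ fulfills \eqref{eq:bdy}. Furthermore, $V_0 \to 0$ with all derivatives as $n_0 \to \infty$.

Let $R$ be so large that the closed half double cone $\mathcal{K}$ of radius $R - 1$ around the origin contains $O$. Take a test function $\vartheta$, supported in $|t|, |x| < R$ and equal to $1$ near $\mathcal{K}$, and put $V_1 = \vartheta V_0$. The Cauchy data of $\vartheta u$ vanish to infinite order at the boundary, so they are compatible. By causality, the corresponding solution $EF$ equals $u$ on $\mathcal{K}$. It vanishes on $O$. It does not vanish identically on $U$, because $u = \re U_n$ near $z = 2^{-n}$. The claim follows from (iii).
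\end{proof}

\section{Conclusion}

Generalized Wentzell boundary conditions define a well-posed and causal dynamics on any globally hyperbolic space-time with time-like boundary, whatever the sign of $c$. On static backgrounds, the relation between the bulk and boundary algebras is local. Unlike well-posedness, this relation is not stable under small smooth perturbations for $d \geq 2$.

We have not addressed the selection of physical states. For $c > 0$, it would be natural to adapt the construction of Hadamard states in \cite{ContiniStrohmaier}, which uses smooth well-posedness as an input. For $c < 0$, the energy is indefinite, and we make no claim about ground states or Hadamard states. We also leave open the propagation of singularities and holography for interacting fields, both raised in \cite{Zahn}.

\end{document}
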